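\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\E}{{\bf E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\eps}{\epsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Satisfiability and Evolution: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Livnat, Papadimitriou, Rubinstein, Valiant and Wan proved that a
recombining population of truth assignments, under weak selection for an
arbitrary Boolean function, is very likely to become entirely satisfying in
polynomial time. We give a short, self-contained proof of their theorem, in
which the strongest tool is Chebyshev's inequality. The proof improves the
bounds and works for every strength of selection. A small variation settles
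their conjecture on fitness values $\{0,1\}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Viewed as an algorithm, evolution with sex has an awkward feature: every
generation takes apart the combinations of genes that selection has just
rewarded. Can a trait that requires a particular combination take over
nonetheless? How large must the population be, and how long must one wait?
Livnat, Papadimitriou, Rubinstein, Valiant and Wan \cite{LPRVW} answered these
questions in a model where the trait is an arbitrary Boolean function of $n$
genes, and its carriers have fitness $1+\eps$ instead of $1$. In this paper we
show that their answer has a much simpler explanation than the original proof
suggests.

\paragraph{Motivating example: parity.}
Suppose that two genes $x_1,x_2\in\{-1,1\}$ are favored when they disagree. If
they are independent with means $\mu_1,\mu_2$, the average fitness is
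$1+\frac{\eps}{2}(1-\mu_1\mu_2)$. An infinite population placed at the origin
never moves. A population of size $N$ is displaced by sampling error, which may
help or harm it: average fitness undergoes a centered fluctuation with variance
of order $\eps^2/N^2$. But the displacement also puts the population on a
slope, where selection gains order $\eps^2/N$ in expectation, which is $N$
times the variance. The insight of \cite{LPRVW} is that the gain dominates the
variance in this way for every function and at every point.

\subsection*{Fixing a satisfying assignment}

Let $p$ be the probability that a member of the initial population has the
trait. We prove the following.

\begin{thm}\label{thm:informal} {\bf (informal statement)}
For every Boolean function and every $0<\eps\le 1$, a population of size
$N\gg 1/(\eps p^2)$ is very likely to consist of copies of one satisfying
assignment after $T\gg nN^2+\eps N^3$ generations.
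\end{thm}

The theorem of \cite{LPRVW}, which requires $\eps<1/n$ and a number of
generations of order $\eps n^8N^4/(1-n\eps)$, follows with all its parameters
(Corollary~\ref{cor:original}).

The only earlier proof we know is the original one, and we keep its plan:
compare the gain from selection with the variance from sampling, treat the
sampling errors as a martingale, and show that all diversity is eventually
lost. What changes is the work needed at each stage. In \cite{LPRVW} the gain
is estimated by moving one coordinate at a time and tracking how the gradient
changes; we use the inequality $z\ge 1+\ln z$, which also removes the
restriction on $\eps$. The variance is computed there by passing between two
biased Fourier bases; we expose one gene at a time. The martingale is
controlled there by a Bernstein inequality for unbounded jumps; we observe that
its second moment suffices. Finally, the loss of diversity is proved there by
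following each gene through many windows of time; we sum one linear recurrence.

\paragraph{Note:}
The devices we use are classical. That selection does not decrease average
fitness in this model is a case of the Baum--Eagon inequality \cite{BE}, and
our use of the logarithm is the one familiar from the EM algorithm
\cite{BPSW,DLR}. Lemma~\ref{lem:gain} is a quantitative version, in the spirit
of Fisher's fundamental theorem \cite{Fisher}. Lemma~\ref{lem:noise} is an
inequality of \cite{LPRVW}, which we reprove by the standard argument for the
Efron--Stein inequality \cite{ES}. The decay of heterozygosity under sampling
goes back to Wright \cite{Wright}. In related work, Mehta et al.\
\cite{MPPTV} apply the Baum--Eagon inequality to sexual evolution with
mutation, and prove polynomial-time fixation for two genes under a different
model of noise.

\subsection*{Outline of the paper}
Section~\ref{sec:model} describes the model. Section~\ref{sec:one} proves three
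inequalities about a single generation, and Section~\ref{sec:main} adds them up
over time to obtain the main result. Section~\ref{sec:discussion} discusses
extensions and open questions. The Appendix, which is not needed for the main
result, proves the conjecture of \cite{LPRVW}.

\section{Background and the model}\label{sec:model}

A {\em genotype} is a point $x\in\cube$, and its {\em fitness} is $f(x)$. In the
main result $f$ takes the value $1+\eps$ on {\em satisfying} genotypes and $1$
on the others. A population is described by a vector $\mu\in[-1,1]^n$, which
stands for the product distribution $P_\mu(x)=\prod_i\frac{1+\mu_ix_i}{2}$; the
independence of the genes models recombination. The {\em average fitness}
$F(\mu)=\E_{x\sim P_\mu}[f(x)]$, written $\tilde f(\mu)$ in \cite{LPRVW}, is a
multilinear polynomial. In particular $\partial_iF(\mu)$ does not depend on
$\mu_i$.

Fix a population size $N\ge2$ and a starting point $\mu^0$. Generation $t$
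takes $\mu^t$ to $\nu^t$ and then to $\mu^{t+1}$, by the following two steps
$\mu\to\nu\to\mu'$.

\paragraph{Sampling.}
Let $\nu$ be the average of $N$ independent draws from $P_\mu$. The coordinates
$\nu_i$ are independent, with means $\mu_i$ and variances $(1-\mu_i^2)/N$.
Hence
\begin{equation}\label{eqn:sample}
\E[F(\nu)]=F(\mu),\qquad
\E[1-\nu_i^2]=\Big(1-\frac1N\Big)(1-\mu_i^2)=(N-1)\Var[\nu_i].
\end{equation}

\paragraph{Selection.}
Let $\mu'_i=\E_{x\sim P_\nu}[f(x)x_i]/F(\nu)$. Under $P_\nu$, the conditional
expectation of $f$ given $x_i$ is
\[
g_i(x_i)=F(\nu)+(x_i-\nu_i)\,\partial_iF(\nu),
\]
the value of $F$ at $\nu$ with the $i$th coordinate replaced by $x_i$. Selection
thus multiplies the probability of each value $x_i$ by $g_i(x_i)/F(\nu)$, so
\begin{equation}\label{eqn:select}
P_{\mu'}(x)=P_\nu(x)\prod_{i=1}^n\frac{g_i(x_i)}{F(\nu)},\qquad
\mu'_i-\nu_i=(1-\nu_i^2)\,\frac{\partial_iF(\nu)}{F(\nu)}.
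\end{equation}

\medskip
A vertex of the cube represents a population of identical individuals, and
neither step moves it. We shall follow two standard quantities, the
{\em additive variance} in fitness and (up to a factor of two) the total
{\em heterozygosity}:
\[
V(\nu)=\sum_{i=1}^n(1-\nu_i^2)\,\partial_iF(\nu)^2,\qquad
H(\nu)=\sum_{i=1}^n(1-\nu_i^2).
\]
The $i$th term of $V(\nu)$ is the variance of $g_i(x_i)$ under $P_\nu$.

\section{Selection and sampling in one generation}\label{sec:one}

In this section $f$ is any function with $0<f\le M$. We show that $V$ bounds
the gain from selection from below, and that it bounds from above both the
noise from sampling and the diversity that selection can restore.

\begin{lem}\label{lem:gain}
$F(\mu')-F(\nu)\ge V(\nu)/(2M)$.
\end{lem}

\begin{proof}
Write $w=F(\nu)$, and take expectations over $x\sim P_\nu$. Using
\eqref{eqn:select}, then $z\ge1+\ln z$, and then conditioning the $i$th term on
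$x_i$, we get
\[
F(\mu')=\E\Big[f\prod_i\frac{g_i}{w}\Big]
\ge w+\sum_i\E\Big[f\ln\frac{g_i}{w}\Big]
= w+\sum_i\E\Big[g_i\ln\frac{g_i}{w}\Big].
\]
On $(0,M]$ the function $u\ln(u/w)$ has second derivative $1/u\ge1/M$, so by
Taylor's theorem it is at least $(u-w)+(u-w)^2/(2M)$. Since $\E[g_i]=w$, the
$i$th term of the last sum is at least $\Var[g_i]/(2M)$.
\end{proof}

\begin{lem}\label{lem:noise}
For fixed $\mu$, we have $\Var[F(\nu)]\le\E[V(\nu)]/(N-1)$.
\end{lem}

\begin{proof}
Reveal $\nu_1,\dots,\nu_n$ in order. Since $F$ is affine in $\nu_i$, revealing
$\nu_i$ changes the conditional expectation of $F(\nu)$ by
$(\nu_i-\mu_i)\,\E[\partial_iF(\nu)\mid\nu_1,\dots,\nu_{i-1}]$. These increments
are orthogonal, so Jensen's inequality and \eqref{eqn:sample} give
\[
\Var[F(\nu)]\le\sum_i\Var[\nu_i]\;\E[\partial_iF(\nu)^2]
=\frac1{N-1}\sum_i\E[1-\nu_i^2]\;\E[\partial_iF(\nu)^2].
\]
The last sum is $\E[V(\nu)]$, because $\partial_iF(\nu)$ is independent of
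$\nu_i$.
\end{proof}

\begin{lem}\label{lem:diversity}
$H(\mu')\le\big(1+\frac1{2N}\big)H(\nu)+2N\,V(\nu)/F(\nu)^2$.
\end{lem}

\begin{proof}
Let $z_i=\partial_iF(\nu)/F(\nu)$. By \eqref{eqn:select},
\[
\nu_i^2-(\mu'_i)^2\le2|\mu'_i-\nu_i|=(1-\nu_i^2)\cdot2|z_i|
\le(1-\nu_i^2)\Big(\frac1{2N}+2Nz_i^2\Big).
\]
Now sum over $i$.
\end{proof}

\section{The main result}\label{sec:main}

Here is the precise form of Theorem~\ref{thm:informal}.

\begin{thm}\label{thm:main}
Let $\eps>0$, let $f:\cube\to\{1,1+\eps\}$, and suppose that
$F(\mu^0)=1+\eps p$ with $p>0$. Put $K=2\eps(1+\eps)$. For all $N\ge2$ and
$T\ge1$, the point $\mu^T$ is a satisfying vertex, except with probability at
most
\[
\frac{K}{(N-1)(\eps p)^2}+\frac{nN^2+2KN^3}{T}.
\]
\end{thm}

The idea is that average fitness can rise by only $\eps$, so the expected total
of $V$ over all generations is bounded. We use this one bound twice, once for
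each error term.

\begin{proof}
Let $v_t=\E[V(\nu^t)]$. Sampling preserves $F$ in expectation, so
Lemma~\ref{lem:gain} gives
$v_t\le2(1+\eps)\,\E[F(\mu^{t+1})-F(\mu^t)]$. Telescoping,
\begin{equation}\label{eqn:budget}
\sum_{t<T}v_t\le K.
\end{equation}

{\em The process is unlikely to be at an unsatisfying vertex.}
By \eqref{eqn:sample}, the accumulated sampling error
$S_T=\sum_{t<T}\big(F(\nu^t)-F(\mu^t)\big)$ is a martingale. Its increments are
orthogonal, so Lemma~\ref{lem:noise} and \eqref{eqn:budget} give
$\E[S_T^2]\le K/(N-1)$. Selection never decreases $F$, and therefore
$F(\mu^T)\ge1+\eps p+S_T$. By Chebyshev's inequality,
\[
\Pr[F(\mu^T)=1]\le\Pr[S_T\le-\eps p]\le\frac{K}{(N-1)(\eps p)^2}.
\]

{\em The process is likely to be at a vertex.}
Let $h_t=\E[H(\nu^t)]$. By \eqref{eqn:sample} and Lemma~\ref{lem:diversity},
with $F\ge1$,
\[
h_{t+1}=\Big(1-\frac1N\Big)\E[H(\mu^{t+1})]\le\Big(1-\frac1{2N}\Big)h_t+2Nv_t .
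\]
Summing over $t<T$ and using $h_0-h_T\le n$ gives
$\sum_{t<T}h_t\le2N(n+2NK)$. If $\mu^T$ is not a vertex, then none of
$\nu^0,\dots,\nu^{T-1}$ is. Each of them, being an average of $N$ vertices,
then has a coordinate of absolute value at most $1-2/N$, and so has $H\ge2/N$.
Hence
\[
\Pr[\mu^T\notin\cube]\le\frac{N}{2T}\sum_{t<T}h_t\le\frac{nN^2+2KN^3}{T}.
\qedhere
\]
\end{proof}

It remains to compare parameters. The next statement is the main theorem of
\cite{LPRVW}, with the unspecified constant in their time bound equal to $1$.

\begin{cor}\label{cor:original}
Let $f:\cube\to\{1,1+\eps\}$ with $0<\eps<1/n$, and let
$\beta=\sqrt{\frac{\eps}{N(1-n\eps)}}$. If
$F(\mu^0)>1+\sqrt{2\beta\ln(2/\beta)}$, then for every
$T\ge\frac{\eps n^8N^4}{1-n\eps}$,
\[
\Pr[F(\mu^T)=1+\eps]\ge1-2\beta-2/n .
\]
\end{cor}

\begin{proof}
The claim is trivial unless $n\ge3$ and $\beta<1/2$. In that case $\eps<1/3$,
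and the hypothesis gives $\eps^2\ge(\eps p)^2>2\beta$. As $\beta^2\ge\eps/N$, it
follows that $N\eps^3>4$, so $N\eps>1$ and $N>3$. Since $K\le8\eps/3$ and
$N-1\ge2N/3$, the first error term in Theorem~\ref{thm:main} is at most
$(4\eps/N)/(2\beta)\le2\beta$. The second is at most $(n+6)\eps N^3/T$, which is
at most $2/n$ as soon as $T\ge\frac32\eps n^2N^3$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The population size in Theorem~\ref{thm:main} depends on $n$ only through $p$:
once $p$ and $\eps$ are given, the number of genes affects only the waiting
time. The proof also bears on two restrictions discussed in \cite{LPRVW}.

\begin{itemize}
\item {\em Two fitness values.} Apart from identifying the bad event, the proof
uses only that $1\le f\le1+\eps$. For any such $f$ and any $\Delta>0$, it shows
that $\mu^T$ is a vertex of fitness greater than $F(\mu^0)-\Delta$, with the
error bound of Theorem~\ref{thm:main} and $\Delta$ in place of $\eps p$.

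\item {\em Weak selection.} Livnat et al.\ asked whether $\eps<1/n$ is needed,
and Theorem~\ref{thm:main} shows that it is not. They also conjectured that,
with fitness values $\{0,1\}$, the population becomes almost entirely
satisfying with probability tending to $1$ as $N\to\infty$. We prove this, with
exact fixation and a polynomial time bound, in the Appendix.
\end{itemize}

These are statements about the product-distribution model, whose biological
justification in \cite{LPRVW} rests on selection being weak. Does the
conclusion survive under the exact equations of recombination, where strong
selection creates correlations between genes? Our argument does not address
this. Nor have we tried to optimize the bounds. Can the probability of fixing
an unsatisfying assignment be shown to decay exponentially in $N$ by an equally
short argument?

\appendix
\section{Lethal selection}\label{sec:lethal}

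Now let $f:\cube\to\{0,1\}$, with $1$ meaning satisfied. If $F(\nu^t)=0$, the
selection step is undefined. We call this {\em extinction} and count it as a
failure; to keep the process defined, we then set $\mu^{t+1}=\nu^t$.

\begin{thm}\label{thm:lethal}
Let $p=F(\mu^0)>0$. For all $N\ge2$ and $T\ge1$, there is no extinction and
$\mu^T$ is a satisfying vertex, except with probability at most
\[
\frac{8}{(N-1)p^2}+\frac{nN^2+16N^3/p^2}{T}.
\]
\end{thm}

Taking $T=N^4$ and letting $N\to\infty$ proves the conjecture. The only new
point in the proof is that $F$, which appears in the denominator of
Lemma~\ref{lem:diversity}, must be kept away from zero.

\begin{proof}
Lemma~\ref{lem:gain} holds with $M=1$. Indeed, if $F(\nu)>0$, apply it to
$f+\eta$ and let $\eta\downarrow0$. If $F(\nu)=0$, each $g_i$ is nonnegative with
mean zero, so both sides vanish. The proof of Lemma~\ref{lem:noise} is
unchanged, and so is that of Lemma~\ref{lem:diversity} when $F(\nu)>0$. With
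$v_t$ and $S_T$ as before, we obtain $\sum_{t<T}v_t\le2$ and
$\E[S_T^2]\le2/(N-1)$.

Let $A_t$ be the event that $F(\nu^s)>p/2$ for all $s\le t$. Since
$F(\nu^s)\ge p+S_{s+1}$, Kolmogorov's maximal inequality for martingales gives
\[
1-\Pr[A_{T-1}]\le\Pr\Big[\max_{t\le T}|S_t|\ge\frac p2\Big]
\le\frac{\E[S_T^2]}{(p/2)^2}\le\frac8{(N-1)p^2}.
\]
Next let $h_t=\E[H(\nu^t){\bf 1}_{A_t}]$. The event $A_t$ contains $A_{t+1}$ and
is determined before $\nu^{t+1}$ is sampled. So by \eqref{eqn:sample} and
Lemma~\ref{lem:diversity},
\[
h_{t+1}\le\Big(1-\frac1N\Big)\E[H(\mu^{t+1}){\bf 1}_{A_t}]
\le\Big(1-\frac1{2N}\Big)h_t+\frac{8N}{p^2}\,v_t ,
\]
and summing gives $\sum_{t<T}h_t\le2N(n+16N/p^2)$. If $A_{T-1}$ holds and $\mu^T$
is not a vertex, then $H(\nu^t){\bf 1}_{A_t}\ge2/N$ for every $t<T$. This has
probability at most $(nN^2+16N^3/p^2)/T$. In the remaining case $A_{T-1}$ holds
and $\mu^T$ is a vertex. Then there has been no extinction, and
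$F(\mu^T)\ge F(\nu^{T-1})>0$, so the vertex is satisfying.
\end{proof}

\end{document}
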